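\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rmax}{\widetilde{\max}}

\begin{document}

\title{A short proof of the numerical criterion for complex Hessian type equations on projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two Nakai--Moishezon type criteria of Chen, Nie and Xu for equations defined by right-Noetherian polynomials. The regularization of currents is replaced by an average over translations in \'etale coordinates off an ample divisor, followed by one regularized maximum. Polynomials of lower degree are reduced to top degree by a fractional linear substitution.
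\end{abstract}

\tableofcontents

\section{Introduction}

By Yau's theorem \cite{Yau}, the complex Monge--Amp\`ere equation can be solved in every K\"ahler class, and Demailly and P\u{a}un \cite{DP} showed how to recognize these classes from intersection numbers. For many other equations, solvability is equivalent to the existence of a subsolution \cite{Sz,Lin2}, and one asks for a numerical test for that. For the J-equation such a test was conjectured by Lejmi and Sz\'ekelyhidi \cite{LS} and established by G.~Chen \cite{Chen} and Song \cite{Song}. Datar and Pingali \cite{DaP} treated generalized Monge--Amp\`ere equations on projective manifolds. Chen, Nie and Xu \cite{CNX} then reached Lin's class of right-Noetherian polynomials. This paper gives a simpler proof of their two main theorems.

Throughout, $M$ is a connected projective manifold of dimension $n$, $\chi$ is a K\"ahler form, and $\omega_0$ is a smooth closed real $(1,1)$-form. Neither class is assumed rational. Subvarieties are irreducible. The root conditions and the cones are recalled in Section~\ref{s:pre}.

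The first theorem concerns polynomials of degree $n$.

\begin{thm}\label{main1}
Let $c_1,\dots,c_{n-1}\in\R$ and $c_0\in C^\infty(M,\R)$ be such that $f(x)=x^n-\sum_{k<n}c_k\binom nk x^k$ is strictly right-Noetherian at each point of $M$. Consider the equation
\begin{equation}\label{eq}
\omega^n=\sum_{k=0}^{n-1}c_k\binom nk\omega^k\wedge\chi^{n-k},\qquad \omega\in[\omega_0],
\end{equation}
and suppose that its two sides have the same integral. These are equivalent:
\begin{enumerate}
\item Exactly one smooth solution of \eqref{eq} satisfies the cone condition.
\item Some form in $[\omega_0]$ satisfies the cone condition.
\item Every subvariety $V$ of dimension $p<n$ satisfies
\[
\int_V\Big(\omega_0^p-\sum_{k=0}^{p-1}c_{k+n-p}\binom pk\omega_0^k\wedge\chi^{p-k}\Big)>0.
\]
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{CNX}, where $f$ is assumed strongly strictly right-Noetherian. The second theorem is \cite[Theorem 1.2]{CNX}, from which the uniform criteria for the Hessian and Hessian quotient equations are deduced there.

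\begin{thm}\label{main2}
Let $f(x)=x^d-\sum_{k<d}a_kx^k\in\R[x]$ be strictly right-Noetherian, with $1\le d\le n$ and $\int_M\omega_0^d\wedge\chi^{n-d}=\sum_{k<d}a_k\int_M\omega_0^k\wedge\chi^{n-k}$. These are equivalent:
\begin{enumerate}
\item For some $\epsilon_0>0$, every subvariety $V$ of dimension $n-d\le p<n$ satisfies
\[
\int_V\Big(\frac{d!\,\omega_0^{d-n+p}\wedge\chi^{n-d}}{(d-n+p)!}-\sum_{k=n-p}^{d-1}\frac{k!\,a_k\,\omega_0^{k-n+p}\wedge\chi^{n-k}}{(k-n+p)!}\Big)\ge\epsilon_0\int_V\chi^p.
\]
\item For all small $\epsilon>0$, some form in $[\omega_0]$ has its eigenvalues in $\Upsilon_{F+\epsilon}$ at every point, where $F$ is the polarization of $f$.
\end{enumerate}
\end{thm}

Both follow from the next statement, in which $M$ is treated like any other subvariety. The forms $\Phi_p$ are defined in \eqref{defs}.

\begin{thm}\label{core}
Let $f\in\R[x]$ be monic and right-Noetherian of degree $n$. If $\int_V\Phi_p(\omega_0,\chi)>0$ for every subvariety $V$ of dimension $1\le p\le n$, then some form in $[\omega_0]$ has its eigenvalues in $\Upsilon_F$ at every point.
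\end{thm}

Let us compare with the existing proofs. In \cite{CNX}, mass is concentrated twice, on $M$ and on resolutions of its subvarieties, and the numerical inequalities are verified afresh on each resolution. The resulting currents are smoothed by the gluing theorem of \cite{DaP}, which rests on the patching of local convolutions in \cite{Chen,BK}. Fu, Li, Zhang and Zhang \cite{FLZZ} have since proved versions of all three theorems on compact K\"ahler manifolds, using mixed intersection numbers. They already remove the strong strictness, and also the uniformity in Theorem~\ref{main2}. Their argument goes through a convex duality theorem for currents, mass concentration, and the regularization and gluing of local potentials. We claim no new statement, and our method is confined to projective manifolds. What it offers is a proof with no cone condition for currents, no duality, no estimates of Lelong numbers and no patching of local convolutions.

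The idea is as follows. On a resolution $X$ of a subvariety, mass concentration gives smooth approximate subsolutions whose limit has a logarithmic pole along an ample divisor $Y=\{s=0\}$. Rational functions provide \'etale coordinates on all of $X\setminus Y$. Translations of size $r^3$ in these coordinates are $C^1$-close to the identity on $\{|s|>r\}$, so one global average nearly preserves the cone. The average is very negative where $|s|\approx r$, because of the pole. By Jensen's inequality it is much less negative away from a fixed analytic set. One maximum therefore joins it to the subsolution that induction provides near that set.

The overall scheme of continuity, concentration and induction over subvarieties is that of \cite{DP,Chen}, and concentration on an ample divisor is used in \cite{DaP,CNX}. We run the concentration with the trace inequality and Cauchy--Schwarz argument of Popovici \cite{Pop}. Approximating forms are pulled back to a resolution in Liu's work on the J-equation \cite[Section 3]{Liu}. Section~\ref{s:path} and Lemmas~\ref{normal} and~\ref{ext} adapt standard arguments from \cite{DP,CNX}. Convolution on a domain spread over $\C^m$ is classical, but we have not seen it used as in Section~\ref{s:glue}. Nor have we seen Lemma~\ref{mobius}, which takes the place of the cone-inclusion lemmas of \cite{CNX}.

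Section~\ref{s:pre} states the results we quote. Apart from resolution of singularities and standard pluripotential theory, these are the basic facts about the cones and Lin's existence theorem, on which \cite{CNX,FLZZ} also rely. Section~\ref{s:cone} contains three pointwise lemmas. Section~\ref{s:red} derives Theorems~\ref{main1} and~\ref{main2} from Theorem~\ref{core}, which is proved in Sections~\ref{s:path}--\ref{s:ext}.

\paragraph{Declaration on the use of AI.} The argument and the text were produced by an AI model.

\section{Preliminaries}\label{s:pre}

\begin{defn}[\cite{Lin1}]
Let $f$ be a real polynomial of degree $d\ge1$ with positive leading coefficient, and let $r(\cdot)$ denote the largest real root. We call $f$ \emph{right-Noetherian} if $r(f)\ge r(f')\ge\dots\ge r(f^{(d-1)})$, all these roots existing. It is \emph{strictly} right-Noetherian if moreover $r(f)>r(f')$ or $d=1$.
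\end{defn}

Since $f$ increases to the right of $r(f')$, two facts are immediate. If $f$ is right-Noetherian and $c>0$, then $f-c$ is strictly right-Noetherian. If $f$ is strictly right-Noetherian, then $f+\epsilon$ is right-Noetherian for small $\epsilon>0$.

For $d\le n$, write $f=\sum_{k=0}^n\binom nk b_{n-k}x^k$. For $0\le p\le n$ put
\begin{equation}\label{defs}
\begin{gathered}
f_p=\frac{p!}{n!}f^{(n-p)}=\sum_{k=0}^p\binom pk b_{p-k}x^k,\qquad
F_p=\sum_{k=0}^pb_{p-k}\,\sigma_k(\lambda_1,\dots,\lambda_p),\\
\Phi_p(\omega,\chi)=\Phi^f_p(\omega,\chi)=\sum_{k=0}^p\binom pk b_{p-k}\,\omega^k\wedge\chi^{p-k},
\end{gathered}
\end{equation}
where $\sigma_k$ is the $k$th elementary symmetric polynomial. The integrand in Theorem~\ref{main1}(3) is $\Phi_p(\omega_0,\chi)$, and the one in Theorem~\ref{main2}(1) is $\frac{n!}{p!}\Phi_p(\omega_0,\chi)$.

The polynomial $F=F_n$ is the \emph{polarization} of $f$: the only symmetric polynomial, affine in each variable, with $F(x,\dots,x)=f(x)$. For $I\subset\{1,\dots,n\}$, differentiating $F$ once in each variable outside $I$ gives $F_{|I|}(\lambda_I)$, where $\lambda_I=(\lambda_i)_{i\in I}$. Set
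\begin{align*}
\Upsilon_F&=\{\lambda\in\R^n: F_{|I|}(\lambda_I)>0\text{ whenever }n-d\le|I|\le n\},\\
\Upsilon^1_F&=\{\lambda\in\R^n: F_{|I|}(\lambda_I)>0\text{ whenever }n-d\le|I|<n\}.
\end{align*}
A form satisfies the \emph{cone condition} if its eigenvalues with respect to $\chi$ lie in $\Upsilon_F^1$ at every point. By Taylor's formula, $\Upsilon_F$ is \emph{upward closed}: it is preserved by increasing any coordinate. If $f$ is right-Noetherian, it contains $(x,\dots,x)$ for every $x>r(f)$.

\begin{thm}[Lin; Fang--Ma for $d<n$]\label{alg}\leavevmode
\begin{enumerate}
\item[(a)] If $f$ is right-Noetherian, $\Upsilon_F$ is a connected component of $\{F>0\}$.
\item[(b)] If $d=n$ and some component of $\{F>0\}$ lies in a translate of the positive orthant, then $f$ is right-Noetherian.
\item[(c)] If $d=n$ and $f$ is strictly right-Noetherian, then $\Upsilon_F$ is convex.
\end{enumerate}
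\end{thm}

See \cite[Theorems 1.1, 1.2 and Lemma 2.5]{Lin1}, and \cite[Theorem 8.13 and Section 9.2]{FM} for (a) when $d<n$. Part (a), applied to $f$ and $f'$, shows that our cones are those of \cite{CNX}.

At a point, diagonalize $\chi=\sum e_i$ and $\omega=\sum\lambda_ie_i$, where $e_i=\sqrt{-1}\,dz_i\wedge d\bar z_i$, and put $e_I=\bigwedge_{i\in I}e_i$. Expanding the products gives
\begin{equation}\label{diag}
\Phi_p(\omega,\chi)=p!\sum_{|I|=p}F_p(\lambda_I)\,e_I,\qquad \chi^p=p!\sum_{|I|=p}e_I.
\end{equation}
Each $e_I$ is nonnegative on every complex $p$-plane. So if $\omega\in[\omega_0]$ satisfies the cone condition, compactness of $M$ gives $\epsilon_0>0$ such that
\begin{equation}\label{nec}
\int_V\Phi_p(\omega_0,\chi)=\int_V\Phi_p(\omega,\chi)\ge\epsilon_0\int_V\chi^p\qquad(n-d\le p=\dim V<n).
\end{equation}

We next state Lin's existence theorem. For $n=1$ it is the solvability of the Poisson equation.

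\begin{thm}[{\cite[Theorem 1.4]{Lin2}}]\label{lin}
Let $(X,\chi)$ be a compact connected K\"ahler manifold of dimension $n$, let $f\in\R[x]$ be monic of degree $n$, and let $h\in C^\infty(X,\R)$. Assume that $f-h(y)$ is strictly right-Noetherian for every $y\in X$, and that $\int_X\Phi_n(\omega_0,\chi)=\int_Xh\chi^n$. If some form in $[\omega_0]$ satisfies the cone condition, then exactly one smooth form $\omega\in[\omega_0]$ satisfies both the cone condition and $\Phi_n(\omega,\chi)=h\chi^n$.
\end{thm}

Now let $f$ be monic and right-Noetherian of degree $n$. Then $f_m$ is monic and right-Noetherian of degree $m$ for $1\le m\le n$. Given a positive $(1,1)$-form $\chi$ on a vector space of dimension $m\le n$, let $\cC(\chi)$ be the set of real $(1,1)$-forms whose eigenvalues with respect to $\chi$ lie in $\Upsilon_{F_m}\subset\R^m$. For $m=0$ this is no condition. On a manifold, $\omega\in\cC(\chi)$ is meant pointwise. The condition is open in $(\omega,\chi)$, and it implies $\omega+b_1\chi>0$ because $F_1(\lambda)=\lambda+b_1$.

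\begin{lem}\label{basic}\leavevmode
\begin{enumerate}
\item[(a)] $\cC(\chi)$ is convex.
\item[(b)] $\cC(\chi)+\gamma\subset\cC(\chi)$ if $\gamma\ge0$, and $\overline{\cC(\chi)}+\gamma\subset\cC(\chi)$ if $\gamma>0$.
\item[(c)] If $\omega\in\cC(\chi)$, then $\omega|_E\in\cC(\chi|_E)$ for every subspace $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The set $\Upsilon_{F_m}$ is the increasing union of the convex sets $\Upsilon_{F_m-c}$ as $c\downarrow0$, so it is convex. In any unitary basis, the diagonal of a Hermitian matrix is a convex combination of permutations of its eigenvalue vector (Schur). Apply this to $\omega,\omega'\in\cC(\chi)$ in a basis that diagonalizes $t\omega+(1-t)\omega'$.

(b) This follows from the min-max principle, as $\Upsilon_{F_m}$ is upward closed.

(c) By \eqref{diag}, $\omega\in\cC(\chi)$ if and only if $\Phi_p(\omega,\chi)$ is positive on every $p$-plane for every $p\le m$. This property passes to subspaces.
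\end{proof}

Finally, we put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and recall three standard facts.

\begin{thm}\label{psh}
Let $(X,\rho)$ be a compact connected K\"ahler manifold.
\begin{enumerate}
\item[(a)] (Hartogs) A sequence of $C\rho$-psh functions $\varphi_j$ with $\sup\varphi_j=0$ has a subsequence converging in $L^1$ to a $C\rho$-psh function $\varphi$. Along it, $\limsup_j\sup_K\varphi_j\le\sup_K\varphi$ for every compact set $K$.
\item[(b)] (Skoda--El Mir and the support theorem) If $T$ is a closed positive $(1,1)$-current and $D$ is a prime divisor, then $1_DT=\nu[D]$ for some $\nu\ge0$.
\item[(c)] (Bombieri, Nadel) If $\varphi\not\equiv-\infty$ is quasi-psh, the points near which $e^{-\varphi}$ is not integrable form a proper analytic subset of $X$.
\end{enumerate}
\end{thm}

See \cite[Theorems 3.2.12 and 3.2.13]{Hor}, \cite[Chapter III, \S2]{Dem} and \cite[Lemma 5.6 and Proposition 5.7]{Dem2}, respectively.

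\section{The cone-inclusion lemmas}\label{s:cone}

The first lemma raises the degree. It is needed only for Theorem~\ref{main2}.

\begin{lem}\label{mobius}
Let $f$ be right-Noetherian of degree $d\le n$, and let $\delta>0$ satisfy $1/\delta>r(f)$. Then
\[
g(x)=(1+\delta x)^nf\Big(\frac{x}{1+\delta x}\Big)
\]
is right-Noetherian of degree $n$, and its polarization $G$ satisfies $\Upsilon_G\subset\Upsilon_F$.
\end{lem}

\begin{proof}
The coefficient of $x^n$ in $g$ is $\delta^nf(1/\delta)>0$. By uniqueness of the polarization,
\[
G(\lambda)=F(\mu)\prod_{i=1}^n(1+\delta\lambda_i),\qquad \mu_i=\frac{\lambda_i}{1+\delta\lambda_i}.
\]
The map $\lambda_i\mapsto\mu_i$ is an increasing homeomorphism from $(-1/\delta,\infty)$ onto $(-\infty,1/\delta)$, and $\mu_i\le\lambda_i$. Let
\[
W=\{\lambda\in(-1/\delta,\infty)^n:\mu\in\Upsilon_F\}.
\]
This set is open and upward closed, hence connected. It contains $(R,\dots,R)$ for large $R$, and $G>0$ on it. Since $\mu_i\le\lambda_i$, we have $W\subset\Upsilon_F$.

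Summing the linear inequalities $F_{|I|}(\mu_I)>0$ over $|I|=n-d+1$ shows that $\sum\mu_i$ is bounded below on $\Upsilon_F$. On $W$ we also have $\mu_i<1/\delta$, so each $\mu_i$ is bounded below there. Therefore $\overline W\subset(-1/\delta,\infty)^n$. At a point of $\partial W$ we thus have $\mu\in\partial\Upsilon_F$, and $G=0$ by Theorem~\ref{alg}(a). So $W$ is a component of $\{G>0\}$. By Theorem~\ref{alg}(b), $g$ is right-Noetherian, and by Theorem~\ref{alg}(a), $W=\Upsilon_G$.
\end{proof}

In the other two lemmas, $f$ is monic and right-Noetherian of degree $n$, and all forms live on a vector space of dimension $m\le n$. The point of the next one is that $\delta$ stays fixed when $\omega$ blows up or $\chi$ degenerates.

\begin{lem}\label{unif}
Assume $b_1=0$. For each $\epsilon>0$ there is $\delta>0$ such that, for all positive forms $\chi,\chi',\rho$ with $\chi\le\rho$ and $\chi'\le\chi+\delta\rho$,
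\[
\cC(\chi)+\epsilon\rho\subset\cC(\chi').
\]
\end{lem}

\begin{proof}
Since $b_1=0$, the set $\Upsilon_{F_m}$ lies in the positive orthant. By Dickson's lemma, $\Upsilon_{F_m}\cap(\frac\epsilon2\mathbb N)^m$ has finitely many minimal elements for the coordinatewise order. Let $R$ bound their coordinates, and put $\delta=\epsilon/(2R)$.

Let $\omega\in\cC(\chi)$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_m$. Rounding them up to multiples of $\epsilon/2$ shows that $(\lambda_i+\epsilon/2)_i$ dominates one of the minimal elements. Hence the vector with entries $\mu_i=\min(\lambda_i+\epsilon/2,R)$ lies in $\Upsilon_{F_m}$. On an $i$-dimensional subspace where $\omega\ge\lambda_i\chi$, we have
\[
\mu_i\chi'\le(\lambda_i+\epsilon/2)\chi+R\delta\rho\le\omega+\epsilon\rho.
\]
By min-max, the $i$th largest eigenvalue of $\omega+\epsilon\rho$ with respect to $\chi'$ is at least $\mu_i$.
\end{proof}

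\begin{lem}\label{normal}
Let $\gamma\ge0$ have kernel $E$. If $\omega|_E\in\cC(\chi|_E)$, then $\omega+N\gamma\in\cC(\chi)$ for all large $N$.
\end{lem}

\begin{proof}
Choose $\epsilon>0$ with $(\omega-\epsilon\chi)|_E\in\cC(\chi|_E)$. Let $\mu\in\R^p$ be the eigenvalue vector of this form, where $p=\dim E$, and put $\lambda=(\mu,R,\dots,R)\in\R^m$. Each $F_{|I|}(\lambda_I)$ is a polynomial in $R$ with leading coefficient $F_{|J|}(\mu_J)>0$, where $J=I\cap\{1,\dots,p\}$. So $\lambda\in\Upsilon_{F_m}$ for some large $R$. For large $N$, the Cauchy--Schwarz inequality gives $\omega+N\gamma\ge(\omega-\epsilon\chi)|_E\oplus R\chi|_{E^\perp}$. Now use Lemma~\ref{basic}(b).
\end{proof}

\section{Reduction of the two main theorems}\label{s:red}

In this section we take Theorem~\ref{core} for granted.

\begin{proof}[Proof of Theorem~\ref{main1}]
Conditions (1) and (2) are equivalent by Theorem~\ref{lin}, and (2) implies (3) by \eqref{nec}.

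Assume (3). Neither (2) nor (3) involves $c_0$. We may therefore replace $c_0$ by its mean with respect to $\chi^n$. This is one of its values, so $f$ is still strictly right-Noetherian, and $\int_M\Phi_n(\omega_0,\chi)=0$. For small $\epsilon>0$, the polynomial $f+\epsilon$ is right-Noetherian and $\int_M\Phi_n^{f+\epsilon}(\omega_0,\chi)=\epsilon\int_M\chi^n>0$. Theorem~\ref{core} gives a form in $[\omega_0]$ with eigenvalues in $\Upsilon_{F+\epsilon}\subset\Upsilon^1_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Since $\Upsilon_{F+\epsilon}\subset\Upsilon_F^1$, condition (2) implies (1) by \eqref{nec}.

Assume (1), and take any $\epsilon>0$ for which $h=f+\epsilon=\sum h_kx^k$ is right-Noetherian. There is $\epsilon_1>0$ with $\int_V\Phi^h_p(\omega_0,\chi)\ge\epsilon_1\int_V\chi^p$ whenever $n-d\le p=\dim V\le n$. Apply Lemma~\ref{mobius} to $h$ with $\delta$ small, obtaining $g=\sum_{k\le d}h_kx^k(1+\delta x)^{n-k}$. Then $g=h+O(\delta)$, and for $i\ge d$ the coefficient of $x^i$ in $g$ is $\binom{n-d}{i-d}\delta^{i-d}(1+O(\delta))$. In the notation \eqref{defs} this gives, coefficient by coefficient,
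\begin{align*}
g_p&=\tfrac{p!}{n!}h^{(n-p)}+O(\delta)&&(p\ge n-d),\\
\delta^{p-(n-d)}g_p&=\tbinom{n-d}{p}\big/\tbinom np+O(\delta)&&(p<n-d).
\end{align*}
Also $|\int_V\omega_0^k\wedge\chi^{p-k}|\le C\int_V\chi^p$, with $C$ independent of $V$. So for one small $\delta$ we have $\int_V\Phi^g_p(\omega_0,\chi)>0$ for all $V$ of dimension $1\le p\le n$. Theorem~\ref{core}, applied to the monic multiple of $g$, gives a form in $[\omega_0]$ with eigenvalues in $\Upsilon_G\subset\Upsilon_{F+\epsilon}$.
\end{proof}

\section{The continuity path}\label{s:path}

From now on we work under the hypotheses of Theorem~\ref{core}. Replacing $\omega_0$ by $\omega_0+b_1\chi$ and $f(x)$ by $f(x-b_1)$, we may assume $b_1=0$. Then every form in $\cC(\chi)$ is positive.

Let $\kappa$ be a K\"ahler form in the hyperplane class of a projective embedding of $M$, and let
\[
\mathcal I=\{t\ge0:[\omega_0+t\kappa]\text{ contains a form in }\cC(\chi)\}.
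\]
This set is open in $[0,\infty)$, upward closed, and contains all large $t$. Put $t_0=\inf\mathcal I$. If we show $t_0\in\mathcal I$, openness forces $t_0=0$, and the theorem follows.

For a subvariety $V$ of dimension $p\ge1$, Taylor's formula gives
\[
\int_V\Phi_p(\omega_0+t_0\kappa,\chi)=\sum_{l=0}^p\binom pl t_0^l\int_V\kappa^l\wedge\Phi_{p-l}(\omega_0,\chi).
\]
The $l$th integral on the right is that of $\Phi_{p-l}(\omega_0,\chi)$ over the effective cycle cut on $V$ by $l$ general hyperplanes. So all terms are nonnegative, and the first is positive. Thus $\omega_0+t_0\kappa$ also satisfies the hypothesis of Theorem~\ref{core}. After renaming it $\omega_0$, we may assume in addition that
\begin{equation}\label{nef}
[\omega_0+t\kappa]\text{ contains a form in }\cC(\chi)\text{ for every }t>0.
\end{equation}
It remains to find such a form in $[\omega_0]$.

\section{Mass concentration}\label{s:mass}

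Fix a subvariety $V\subset M$ of dimension $m\ge1$, possibly $M$ itself, and an analytic subset $B\subsetneq V$. Let $\pi:X\to V$ be a projective resolution of singularities \cite{Hir}, and put $\theta=\pi^*\omega_0$ and $\chi_0=\pi^*\chi$.

Choose algebraically independent rational functions $z_1,\dots,z_m$ on $X$. There is a nonempty Zariski open set $V^\circ\subset V_{\rm reg}\setminus B$ such that $\pi$ is an isomorphism over $V^\circ$ and the $z_i$ are local coordinates at every point of $\pi^{-1}(V^\circ)$. Take an ample line bundle $L$ on $X$ and a nonzero section $s$ vanishing on $X\setminus\pi^{-1}(V^\circ)$. Let $Y$ denote both the divisor of $s$ and its support. Give $L$ a metric whose curvature form $\rho$ is K\"ahler, so that $\rho+dd^c\log|s|^2=[Y]$. After replacing $L$ and $s$ by a power, we have:
\begin{itemize}
\item $B\subset\pi(Y)$, and $\pi$ maps $X\setminus Y$ isomorphically onto $V\setminus\pi(Y)\subset V_{\rm reg}$. In particular $\chi_0>0$ on $X\setminus Y$.
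\item Each $s\,\partial/\partial z_i$ is a holomorphic section of $T_X\otimes L$ on $X$.
\item $\chi_0\le\rho/4$.
\end{itemize}

\begin{prop}\label{mass}
There are closed forms $\theta_j\to\theta$ in $C^\infty(X)$, K\"ahler forms $\chi_j$ with $\chi_0\le\chi_j\le\rho/2$, and functions $\varphi_j\in C^\infty(X)$ such that
\[
\omega_j:=\theta_j+dd^c\varphi_j\in\cC(\chi_j),
\]
and $\varphi_j$ converges in $L^1$ to a $\theta$-psh function $\varphi$ satisfying $\varphi\le2\beta\log|s|^2+C$ for some constants $\beta>0$ and $C$.
\end{prop}

\begin{proof}
By \eqref{nef}, choose $\alpha_j\in[\omega_0+\kappa/j]$ lying in $\cC(\chi)$. By Lemma~\ref{basic}(c), $\pi^*\alpha_j\in\cC(\chi_0)$ on $X\setminus Y$. Lemma~\ref{unif} gives $0<\delta_j\le1/(4j)$ such that, with $\chi_j=\chi_0+\delta_j\rho$, we have $\pi^*\alpha_j+\rho/j\in\cC(\chi_j)$ on $X\setminus Y$. By continuity and Lemma~\ref{basic}(b), $\pi^*\alpha_j+2\rho/j\in\cC(\chi_j)$ on all of $X$. This form is cohomologous to $\theta_j:=\theta+(\pi^*\kappa+2\rho)/j$.

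The forms
\[
\eta_j=\rho+dd^c\log(|s|^2+1/j)\ \ge\ \frac{\rho}{1+j|s|^2}
\]
are K\"ahler and converge weakly to $[Y]$. The numbers $a_j=\int_X\Phi_m(\theta_j,\chi_j)/\int_X\rho^m$ tend to $\int_V\Phi_m(\omega_0,\chi)/\int_X\rho^m>0$, so we may assume $a_j\ge a>0$. Apply Theorem~\ref{lin} on $(X,\chi_j)$ to $f_m$ and the positive function $a_j\eta_j\wedge\rho^{m-1}/\chi_j^m$. We obtain $\omega_j=\theta_j+dd^c\varphi_j$, with $\sup\varphi_j=0$, satisfying the cone condition and
\[
\Phi_m(\omega_j,\chi_j)=a_j\,\eta_j\wedge\rho^{m-1}.
\]
The right side is positive, so $\omega_j\in\cC(\chi_j)$, and in particular $\omega_j>0$. Along a subsequence, $\varphi_j\to\varphi$ in $L^1$, and $T=\theta+dd^c\varphi\ge0$.

Choose $A>0$ with $A^i\ge|b_i|$ for all $i$, and put $\Omega_j=\omega_j+A\rho$. Comparing terms gives $\Omega_j^m\ge\Phi_m(\omega_j,\chi_j)\ge a\,\eta_j\wedge\rho^{m-1}$. Since $\Omega_j\le(\tr_\rho\Omega_j)\rho$, we also have $\tr_\rho\Omega_j\cdot\tr_{\Omega_j}\eta_j\ge\tr_\rho\eta_j$. Multiplying these two inequalities,
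\[
\frac{\Omega_j\wedge\rho^{m-1}}{\rho^m}\cdot\frac{\eta_j\wedge\Omega_j^{m-1}}{\rho^m}\ \ge\ \frac am\Big(\frac{\eta_j\wedge\rho^{m-1}}{\rho^m}\Big)^2.
\]
For a continuous function $\zeta\ge0$, the Cauchy--Schwarz inequality now yields
\[
\int_X\zeta^2\,\Omega_j\wedge\rho^{m-1}\cdot\int_X\eta_j\wedge\Omega_j^{m-1}\ \ge\ \frac am\Big(\int_X\zeta\,\eta_j\wedge\rho^{m-1}\Big)^2.
\]
The second integral on the left equals $\int_X\rho\wedge(\theta_j+A\rho)^{m-1}$, so it is bounded. Let $j\to\infty$, and then let $\zeta$ decrease to the indicator function of a component $D$ of $Y$. Since $D$ has $\rho^m$-measure zero, $T\wedge\rho^{m-1}$ has positive mass on $D$. This holds for every component, so Theorem~\ref{psh}(b) gives $T\ge2\beta[Y]$ for some $\beta>0$. Hence $\varphi-2\beta\log|s|^2$ extends to a quasi-psh function on $X$, and is bounded above.
\end{proof}

\section{Averaging and gluing}\label{s:glue}

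We keep the notation of Section~\ref{s:mass}. For $r>0$ let $X_r=\{|s|>r\}$. For $w\in\C^m$ let $\tau_w$ be the time-one flow of the holomorphic vector field $\xi_w=\sum w_i\,\partial/\partial z_i$ on $X\setminus Y$. Where it is defined, $\tau_w$ is a local biholomorphism with $z\circ\tau_w=z+w$.

\begin{lem}\label{flow}
For small $r$ and $|w|\le r^3$, the map $\tau_w$ is defined on $X_r$ and moves points by a distance at most $Cr^2$. For each smooth $(1,1)$-form $\gamma$ on $X$, we have $|\tau_w^*\gamma-\gamma|_\rho\le C_\gamma r$ on $X_r$.
\end{lem}

\begin{proof}
Fix a finite atlas of $X$ trivializing $L$, with each chart relatively compact in a larger one. In these charts, the coefficients of $s\xi_w$ and their first derivatives are $O(r^3)$. So on $\{|s|\ge r/2\}$ we have $|\xi_w|\le Cr^2$ and $|D\xi_w|\le Cr$. As $|s|$ is Lipschitz, a trajectory starting in $X_r$ stays in this set, and in one chart, up to time one. Gronwall's inequality gives $|D\tau_w-\mathrm{Id}|\le Cr$, and the last claim follows.
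\end{proof}

Put $k=6m/\beta$, and let $\Sigma$ be the union of $Y$ and the set of points near which $e^{-k\varphi}$ is not integrable. By Theorem~\ref{psh}(c), $\Sigma$ is a proper analytic subset of $X$.

\begin{prop}\label{glue}
Let $\psi\in C^\infty(X)$ satisfy $\theta+dd^c\psi\in\cC(\chi_0)$ on $U'\setminus Y$, where $U'$ is a neighborhood of $\Sigma$. Then there is $h\in C_c^\infty(X\setminus Y)$ such that $\theta+dd^c(\psi+h)\in\cC(\chi_0)$ on $X\setminus Y$.
\end{prop}

\begin{proof}
Fix an open set $U$ with $\Sigma\subset U\Subset U'$. For a function $v$ on $X$ and $x\in X_r$, let $\cM_rv(x)$ be the mean of $v(\tau_wx)$ over the ball $|w|\le r^3$. Define
\[
u=\cM_r\varphi_j-\beta\log|s|^2\ \in C^\infty(X_r).
\]
We first take $r$ small, and then $j$ large depending on $r$. The constants $C$ below depend on neither.

\emph{Step 1: $\theta+dd^cu\in\cC(\chi_0)$ on $X_r$.} Let $\delta$ be given by Lemma~\ref{unif} for $\epsilon=\beta/2$. By Lemma~\ref{flow}, on $X_r$ and for $|w|\le r^3$,
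\[
\tau_w^*\chi_j\le\rho,\qquad
\chi_0\le\tau_w^*\chi_0+\delta\rho\le\tau_w^*\chi_j+\delta\rho,\qquad
\tau_w^*\theta_j\le\theta+\tfrac\beta2\rho.
\]
Since $\tau_w^*\omega_j\in\cC(\tau_w^*\chi_j)$, the first two inequalities and Lemma~\ref{unif} give $\tau_w^*\omega_j+\frac\beta2\rho\in\cC(\chi_0)$. The third then gives
\[
\theta+\beta\rho+dd^c(\varphi_j\circ\tau_w)\in\cC(\chi_0).
\]
Average over $w$, using convexity, and recall that $\rho=-dd^c\log|s|^2$ off $Y$.

\emph{Step 2: $u\le2\beta\log r+C$ on $\{r<|s|<2r\}$.} The maps $\tau_w$ send this set into the compact set $\{|s|\le3r\}$. There $\varphi\le4\beta\log r+C$, so $\varphi_j\le4\beta\log r+C+1$ for large $j$ by Theorem~\ref{psh}(a). Moreover $-\beta\log|s|^2\le-2\beta\log r$ on $X_r$.

\emph{Step 3: $u\ge\beta\log r-C$ on $\partial U$.} Fix a compact neighborhood $K\subset X\setminus\Sigma$ of $\partial U$. For $x\in\partial U$, the map $w\mapsto\tau_wx$ on $|w|\le r^3$ is a local inverse of $z-z(x)$ with values in $K$. Hence
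\[
\cM_rv(x)\le Cr^{-6m}\int_Kv\,\rho^m\qquad\text{for every }v\ge0.
\]
Take $v=e^{-k\varphi}$, which is integrable on $K$. Jensen's inequality gives
\[
\cM_r\varphi(x)\ge-\frac1k\log\cM_r(e^{-k\varphi})(x)\ge\beta\log r-C.
\]
Taking $v=|\varphi_j-\varphi|$ shows that $\cM_r\varphi_j\to\cM_r\varphi$ uniformly on $\partial U$ for fixed $r$. The claim follows because $\log|s|^2$ is bounded above.

\emph{Step 4: gluing.} Put $\psi_r=\psi+\frac32\beta\log r$. For small $r$ we have $\{|s|\le2r\}\subset U$, and Steps 2 and 3 give
\[
u<\psi_r-1\ \text{ on }\{r<|s|<2r\},\qquad u>\psi_r+1\ \text{ near }\partial U.
\]
Let $\rmax$ be a regularized maximum \cite[Chapter I, (5.18)]{Dem}. It is smooth, convex and nondecreasing, commutes with adding a constant to both arguments, and equals the maximum when the arguments differ by at least $1$. The function
\[
v=\begin{cases}
\psi_r&\text{on }\{|s|<2r\},\\
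\rmax(u,\psi_r)&\text{on }U\cap X_r,\\
u&\text{on }X\setminus U
\end{cases}
\]
is well defined and smooth on $X$. At each point of $U\cap X_r$, the form $dd^cv$ dominates a convex combination of $dd^cu$ and $dd^c\psi$. By Step 1 and Lemma~\ref{basic}, $\theta+dd^cv\in\cC(\chi_0)$ on $X\setminus Y$. Take $h=v-\psi_r$.
\end{proof}

\section{Extension and the main proof}\label{s:ext}

Call an analytic subset $Z\subset M$ \emph{good} if there is $u\in C^\infty(M)$ with $\omega_0+dd^cu\in\cC(\chi)$ at every point of $Z$, and hence on a neighborhood of $Z$. The empty set is good, and we must prove that $M$ is good.

\begin{lem}\label{ext}
Let $\omega\in[\omega_0]$. Suppose that at each $x\in Z$, either $\omega\in\cC(\chi)$, or $Z$ is smooth at $x$ and $\omega|_{T_xZ}\in\cC(\chi|_{T_xZ})$. Then $Z$ is good.
\end{lem}

\begin{proof}
Let $q_{ab}$ generate the ideal of $Z$ on the $a$th member of a finite open cover of $M$. Let $\vartheta_a$ be a subordinate partition of unity, and put $Q=\sum_{a,b}\vartheta_a|q_{ab}|^2$. At points of $Z$,
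\[
dd^cQ=\frac{\sqrt{-1}}{2\pi}\sum_{a,b}\vartheta_a\,dq_{ab}\wedge d\bar q_{ab}\ge0,
\]
and the kernel of this form at a smooth point $x$ is $T_xZ$. By Lemmas~\ref{basic}(b) and~\ref{normal}, each $x\in Z$ admits an $N\ge0$ with $\omega+N\,dd^cQ\in\cC(\chi)$ at $x$. This condition is open in $x\in Z$ and persists as $N$ increases. By compactness, one $N$ serves for all of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
By Section~\ref{s:path} we may assume $b_1=0$ and \eqref{nef}. Suppose that $M$ is not good. Analytic subsets of $M$ satisfy the descending chain condition, so there is a minimal one, $Z$, that is not good. Let $V$ be an irreducible component of $Z$, and let $Z_1$ be the union of the others.

If $V$ is a point, then $Z_1$ is good by minimality, and Lemma~\ref{ext} shows that $Z$ is good. So $\dim V\ge1$, and we may apply Sections~\ref{s:mass} and~\ref{s:glue} with $B=V\cap Z_1$.

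The analytic set $Z_1\cup\pi(\Sigma)$ does not contain $V$, so it is good by minimality. Choose $\psi\in C^\infty(M)$ with $\omega_0+dd^c\psi\in\cC(\chi)$ near it. By Lemma~\ref{basic}(c), $\pi^*\psi$ satisfies the hypothesis of Proposition~\ref{glue}. That proposition provides a function $h\in C_c^\infty(X\setminus Y)$.

Put $Z_2=Z_1\cup\pi(Y)$. The map $\pi$ identifies $X\setminus Y$ with $Z\setminus Z_2$, which is a closed submanifold of $M\setminus Z_2$. So $h$ extends to a function $\tilde h\in C_c^\infty(M\setminus Z_2)$. Consider $\omega=\omega_0+dd^c(\psi+\tilde h)$. Near $Z_2$ it equals $\omega_0+dd^c\psi$, so it lies in $\cC(\chi)$ there. At each $x\in Z\setminus Z_2$, its restriction to $T_xZ$ lies in $\cC(\chi|_{T_xZ})$ by the choice of $h$. Lemma~\ref{ext} shows that $Z$ is good, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} Z.~B{\l}ocki and S.~Ko{\l}odziej, On regularization of plurisubharmonic functions on manifolds, \emph{Proc. Amer. Math. Soc.} 135 (2007), 2089--2093.

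\bibitem{Chen} G.~Chen, The J-equation and the supercritical deformed Hermitian--Yang--Mills equation, \emph{Invent. Math.} 225 (2021), 529--602.

\bibitem{CNX} G.~Chen, S.~Nie and Y.~Xu, A numerical criterion for complex Hessian type equations on projective manifolds, arXiv:2608.03815.

\bibitem{DaP} V.~Datar and V.~P.~Pingali, A numerical criterion for generalised Monge--Amp\`ere equations on projective manifolds, \emph{Geom. Funct. Anal.} 31 (2021), 767--814.

\bibitem{Dem} J.-P.~Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.

\bibitem{Dem2} J.-P.~Demailly, \emph{Analytic Methods in Algebraic Geometry}, International Press, 2012.

\bibitem{DP} J.-P.~Demailly and M.~P\u{a}un, Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold, \emph{Ann. of Math.} 159 (2004), 1247--1274.

\bibitem{FM} H.~Fang and B.~Ma, G{\aa}rding polynomials, arXiv:2604.27755.

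\bibitem{FLZZ} J.~Fu, X.~Li, D.~Zhang and Z.~Zhang, Nakai--Moishezon type criteria for Hessian type equations on compact K\"ahler manifolds, arXiv:2609.40238.

\bibitem{Hir} H.~Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, \emph{Ann. of Math.} 79 (1964), 109--326.

\bibitem{Hor} L.~H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, 1994.

\bibitem{LS} M.~Lejmi and G.~Sz\'ekelyhidi, The J-flow and stability, \emph{Adv. Math.} 274 (2015), 404--431.

\bibitem{Lin1} C.-M.~Lin, On the convexity of general inverse $\sigma_k$ equations, \emph{J. Funct. Anal.} 285 (2023), 110038. The latest version of arXiv:2209.11370 contains a corrected proof of the convexity theorem.

\bibitem{Lin2} C.-M.~Lin, On the solvability of general inverse $\sigma_k$ equations, arXiv:2310.05339.

\bibitem{Liu} J.~Liu, Finiteness of null subvarieties and optimal destabilizers for the J-equation, arXiv:2609.14713.

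\bibitem{Pop} D.~Popovici, Sufficient bigness criterion for differences of two nef classes, \emph{Math. Ann.} 364 (2016), 649--655.

\bibitem{Song} J.~Song, Nakai--Moishezon criterions for complex Hessian equations, arXiv:2012.07956.

\bibitem{Sz} G.~Sz\'ekelyhidi, Fully non-linear elliptic equations on compact Hermitian manifolds, \emph{J. Differential Geom.} 109 (2018), 337--378.

\bibitem{Yau} S.-T.~Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I, \emph{Comm. Pure Appl. Math.} 31 (1978), 339--411.

\end{thebibliography}

\end{document}
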